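\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Periodic points of symplectomorphisms of tori]
{Periodic points of symplectomorphisms of tori and deck transformations
in Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the homological Hofer--Zehnder conjecture for non-Hamiltonian
symplectomorphisms of the torus $\T^{2n}$ which are symplectically isotopic
to the identity. If such a map has finitely many fixed points, and one of
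them is non-degenerate or merely homologically non-trivial, then every
large prime is the minimal period of a periodic point. There is no
condition on the flux or on the indices. This confirms an expectation of
Atallah, Bator\'eo and Ferreira. The result extends to monotone symplectic
manifolds, for isotopies whose flux is a non-zero element of the real span
of the flux group. The proof compares the cyclic symmetry of an iterate
with the action of a deck transformation on its Floer complex.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $(M,\omega)$ be a closed connected symplectic manifold, and let
$\Symp_0(M)$ be the identity component of its group of symplectomorphisms.
A guiding principle of symplectic dynamics says that a fixed point which is
not required by Floer homology should force infinitely many periodic
points. It goes back to a conjecture of Hofer and Zehnder
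\cite[p.~263]{HZ}; see \cite{Gu,Ba} for this broader form. We call an
isolated fixed point \emph{homologically non-trivial} if its local Floer
homology with rational coefficients is non-zero. Non-degenerate fixed
points have this property, and so do all isolated fixed points of non-zero
index. The standard notions used below are collected in
Section~\ref{S:basic}.

We start with the torus $\T^{2n}=\R^{2n}/\Z^{2n}$, equipped with any
symplectic form with constant coefficients. The Floer--Novikov homology of
a non-Hamiltonian element of $\Symp_0(\T^{2n})$ vanishes. The principle
therefore predicts that one fixed point is already enough.

\begin{thm}\label{T:torus}
Let $\varphi\in\Symp_0(\T^{2n})$ be non-Hamiltonian. Assume that $\varphi$
has finitely many fixed points and that one of them is homologically
non-trivial. Then for every sufficiently large prime $p$, the map $\varphi$
has a periodic point of minimal period $p$.
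\end{thm}

Hamiltonian diffeomorphisms of tori always have infinitely many periodic
points, by the work of Hingston \cite{Hi} and Ginzburg \cite{Gi} on the
Conley conjecture. We thus get a statement about the whole identity
component.

\begin{thm}\label{T:finite}
Suppose that $\varphi\in\Symp_0(\T^{2n})$ has finitely many periodic
points. Then every fixed point of every iterate of $\varphi$ is
homologically trivial. In particular it is degenerate and has index zero.
\end{thm}

Homologically trivial points do occur in this situation. There are elements
of $\Symp_0(\T^2)$ with a finite non-empty set of periodic points (see
\cite{ABF1}), and their products give examples in all dimensions.

For a non-degenerate fixed point, Theorem~\ref{T:torus} is formulated as an
expectation by Atallah, Bator\'eo and Ferreira \cite[Section 1.2]{ABF2}.
They prove it for non-degenerate maps of $\T^4$ having a fixed point whose
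mean index is an even integer. The case of surfaces is treated in
\cite{LC,ABF1}. If the flux is rational, then an iterate of $\varphi$ is
Hamiltonian and the fixed point becomes a non-contractible orbit. In that
setting infinitely many periodic orbits were found by Orita \cite{Or}, and
on more general manifolds by Sugimoto \cite{Su}. Bator\'eo \cite{Ba}
obtained infinitely many periodic orbits from a hyperbolic one, for a class
of manifolds and under a constraint on the flux. In Theorem~\ref{T:torus}
the dimension, the flux and the linearization at the fixed point are
arbitrary.

Both theorems come from a more general one. We say that $M$ is
\emph{monotone} if $[\omega]=\tau c_1$ on $\pi_2(M)$ for some
$\tau\geq0$. This includes all symplectically aspherical manifolds. Let
$\Gamma\subset H^1(M;\R)$ denote the flux group.

\begin{thm}\label{T:general}
Let $M$ be monotone, and let $\{\varphi_t\}$ be a symplectic isotopy whose
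flux is non-zero and lies in the real span of $\Gamma$. Assume that
$\varphi=\varphi_1$ has finitely many contractible fixed points and that
one of them is homologically non-trivial. Then for every sufficiently large
prime $p$, the map $\varphi$ has a contractible periodic orbit of minimal
period $p$.
\end{thm}

Neither of the two global hypotheses can be dropped. On a surface of genus
at least two we have $\Gamma=0$, and there are area-preserving flows whose
only periodic points are finitely many non-degenerate saddles (see
\cite{ABF1}). As for monotonicity, Tolman \cite{To} constructed a
non-Hamiltonian symplectic circle action with $32$ fixed points. An element
of infinite order in this circle satisfies all the remaining hypotheses and
has no further periodic points.

We work with the Floer complex of $\varphi^p$ on the universal cover, with
coefficients modulo $p$. If there are no new orbits of period $p$, then the
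trajectories between distinct fixed points cancel up to an energy of order
$p$. On the other hand, Dirichlet's theorem gives a loop of
symplectomorphisms whose flux is close to that of some iterate $\varphi^l$.
We show that the deck transformation defined by this loop acts on the
complex like $\varphi^l$, at an energy cost which is a small fraction of
$p$. These two facts are incompatible, because $\varphi^l$ fixes the
generators and the deck transformation moves them.

The idea that $\Z/p$-symmetry forces long bars in the Floer homology of an
iterate comes from the work of Seidel \cite{Se}, Shelukhin--Zhao \cite{ShZ}
and Shelukhin \cite{Sh}; see also \cite{CGG}. We prove the version that we
need directly, using equivariant transversality as in \cite{FHS,KS} and the
local analysis of iterates as in \cite{SZ,GG}. The action of $\varphi$ by
conjugation on the filtered Floer homology of its iterates was studied, in
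the Hamiltonian case, by Polterovich and Shelukhin \cite{PS}. The main new
ingredient is the estimate for the deck transformation,
Theorem~\ref{T:deck}.

In Section~\ref{S:main} we deduce Theorems~\ref{T:torus}, \ref{T:finite}
and \ref{T:general} from two properties of the Floer complex.
Section~\ref{S:Floer} defines this complex and states the two properties as
Theorems~\ref{T:split} and \ref{T:deck}. They are proved in
Section~\ref{S:proofs}. Section~\ref{S:basic} contains the background on
flux, Hofer length and local Floer homology.

\section{Proof of the main results}\label{S:main}

Let $\tM$ be the universal cover of $M$ and $\Pi$ its deck group. In the
setting of Theorem~\ref{T:general}, lift the isotopy to $\tM$ and denote
its endpoint by $f$. The map $f$ commutes with $\Pi$, and $\Fix(f)$ is the
preimage of the set of contractible fixed points of $\varphi$. Choose small
disjoint balls $U_x$ around the points $x\in\Fix(f)$, so that
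$U_{gx}=gU_x$ for $g\in\Pi$.

For a non-degenerate lifted map $h$ we use a complex $CF_D(h,J)$, which is
freely generated by $\Fix(h)$. Its differential counts Floer trajectories
modulo $p$, with the weight $T^{\text{energy}}$ and with the relation
$T^D=0$. We need two facts about it, which are stated precisely in
Section~\ref{S:Floer}. In both of them $f'$ is a small Hamiltonian
perturbation of $f$, and $h=(f')^p$.

\begin{itemize}
\item (Theorem~\ref{T:split}.) If $\Fix(f^p)=\Fix(f)$, then
$CF_{\delta p}(h,J)$ is the direct sum of subcomplexes $C_x$ spanned by the
generators in $U_x$. Here $\delta>0$ does not depend on $p$. If $x$ is
homologically non-trivial, then $T^b$ is not null-homotopic on $C_x$ for
$b<\delta p-1$.

\item (Theorem~\ref{T:deck}.) Given $\kappa>0$, there are $g\in\Pi$,
$g\neq1$, and numbers $l$, $C$, all independent of $p$, with the following
property. Put $\rho=g(f')^{-l}$ and $b=\kappa p+C$. The continuation map
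from $J$ to $\rho_*J$, multiplied by $T^b$, is homotopic to a map which
sends each generator $y$ to a multiple of $\rho(y)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Take $\delta$ from Theorem~\ref{T:split}. Apply Theorem~\ref{T:deck} with
$\kappa=\delta/2$ to get $g$, $l$ and $C$. Let $p$ be a prime which is
large enough for Theorem~\ref{T:split} and satisfies
\[
 b:=\delta p/2+C<\delta p-1 .
\]
Assume, for a contradiction, that $\Fix(f^p)=\Fix(f)$. Choose $f'$ and $J$
as in Theorem~\ref{T:split}, with $f'$ so close to $f$ that
Theorem~\ref{T:deck} applies for $k=p$. Put $h=(f')^p$, $D=\delta p$ and
$\rho=g(f')^{-l}$.

Every $y\in\Fix(h)$ is fixed by $f'$, so $\rho(y)=gy$. The map $\rho$
commutes with $h$ and carries the trajectories of $J$ to those of
$\rho_*J$. It therefore induces an isomorphism
$CF_D(h,J)\to CF_D(h,\rho_*J)$ with $y\mapsto\pm gy$. Hence the second
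complex is also a direct sum of subcomplexes $C'_x$ spanned by the
generators in $U_x$.

Let $x\in\Fix(f)$ be homologically non-trivial, and let $\Psi$ be the chain
map of Theorem~\ref{T:deck}. Let $\Psi_x\colon C_x\to C'_x$ be its
composition with the inclusion of $C_x$ and the projection to $C'_x$. We
compose the homotopy of Theorem~\ref{T:deck} with the same two chain maps.
Since $gU_x\cap U_x=\emptyset$, this shows that $T^b\Psi_x$ is
null-homotopic.

The matrix of $\Psi_x$ is finite. It is diagonal with entries $\pm1$, up to
positive powers of $T$, and these are nilpotent. So $\Psi_x$ is an
isomorphism of complexes, and $T^b$ is null-homotopic on $C_x$. This
contradicts Theorem~\ref{T:split}(iii).

Thus for every large prime $p$ there is $y\in\tM$ with $f^p(y)=y$ and
$f(y)\neq y$. Its projection lies on a contractible $p$-periodic orbit, and
it remains to check that this projection is not fixed by $\varphi$. If it
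were, then $f(y)=g'y$ for some $g'\in\Pi\setminus\{1\}$. From
$(g')^py=f^p(y)=y$ we see that $g'$ has order $p$. But $f$ moves points by
a bounded distance, so $g'$ belongs to one of finitely many conjugacy
classes which do not depend on $p$. This is impossible for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torus}]
For $v\in\Z^{2n}$, the loop of translations $y\mapsto y+tv$ has flux
$\omega(\cdot,v)$. These classes span $H^1(\T^{2n};\R)$. Take any
symplectic isotopy ending at $\varphi$. After composing it with a loop of
translations, we may assume that the given homologically non-trivial fixed
point is contractible. The flux of the new isotopy is non-zero, since
$\varphi$ is not Hamiltonian. So Theorem~\ref{T:general} applies.
\end{proof}

\begin{rem}
The same proof gives Theorem~\ref{T:torus} for $N\times\T^{2m}$ with a
product symplectic form, where $N$ is any closed simply connected monotone
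symplectic manifold. An example is $\mathbb{CP}^k\times\T^{2m}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
Each iterate $\varphi^q$ has finitely many periodic points. By
\cite{Gi}, every Hamiltonian diffeomorphism of a closed symplectically
aspherical manifold has infinitely many, so $\varphi^q$ is not Hamiltonian.
By Theorem~\ref{T:torus}, it has no homologically non-trivial fixed point.
\end{proof}

\section{The Floer complex, continuation maps, and deck transformations}
\label{S:Floer}

Throughout, $M$ is monotone. We use the standard transversality,
compactness, gluing and orientation results of Floer theory
\cite{DS,FH,FHS,LO,Sa}. All our solutions project to the closed manifold
$M$, so passing to $\tM$ creates no new analytic issues.

\subsection{The Floer complex on the universal cover}

All isotopies start at the identity. Let $\cG$ be the group of endpoints of
the lifts to $\tM$ of symplectic isotopies of $M$. Its elements commute
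with $\Pi$. A \emph{Hamiltonian perturbation} of $f\in\cG$ is a map
$f'=\xi_1f$, where $\{\xi_r\}$ is the lift of a Hamiltonian isotopy of $M$.
It is \emph{small} if the Hamiltonian is $C^\infty$-small.

For $h\in\cG$, let $\cJ(h)$ be the space of smooth families
$J=\{J_t\}_{t\in\R}$ of $\Pi$-invariant compatible almost complex
structures with $J_t=h_*J_{t+1}$. Suppose that $h$ is non-degenerate, that
is, all its fixed points in $\tM$ are non-degenerate. A \emph{trajectory}
of $(h,J)$ is a map $u\colon\R^2\to\tM$ with
\begin{equation}\label{E:Floer}
 \partial_su+J_t(u)\,\partial_tu=0,\qquad u(s,t)=h(u(s,t+1)),
\end{equation}
and with finite energy $E(u)=\int_{\R\times[0,1]}u^*\omega$. It converges
to fixed points $u(\pm\infty)$ of $h$. We call $J$ \emph{regular} if all
trajectories have surjective linearized operators, and no $J_t$-holomorphic
sphere of Chern number one meets $\Fix(h)$. Regular families are generic.

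Fix an odd prime $p$ and a number $D>0$. Let $\Lambda_D$ be the ring of
finite sums $\sum c_eT^e$, with $c_e\in\F_p$ and real $e\geq0$, modulo the
ideal $(T^D)$. For regular $J$, let $CF_D(h,J)$ be the free
$\Lambda_D$-module on $\Fix(h)$, with the differential
\[
 \partial y=\sum_u\pm\,T^{E(u)}\,u(+\infty).
\]
The sum runs over the trajectories of index one with $u(-\infty)=y$, up to
translation in $s$. Only finitely many of them have energy less than $D$.

The signs are defined as usual. Each fixed point $y$ has an orientation
line $o_y\cong\Z$, and a trajectory of index one from $y$ to $z$ determines
an isomorphism $o_y\to o_z$. These isomorphisms are natural with respect to
symmetries of the equation. They become signs once generators of the lines
are chosen.

\subsection{Continuation maps}

Fix a non-degenerate $h\in\cG$ and regular $J^-,J^+\in\cJ(h)$. A
\emph{continuation datum} consists of the following smooth families, where
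$s,t\in\R$.

\begin{itemize}
\item A contractible loop $\gamma_s$ in $\Ham(M)$, with $\gamma_s=\id$ for
large $|s|$. We lift it to a loop in $\cG$ and put $h_s=\gamma_sh$. We
denote by $G_s$ its Hamiltonian, normalized to have mean zero on $M$.

\item Functions $K_{s,t}$ on $\tM$ which vanish for large $|s|$, such that
$dK_{s,t}$ and $\partial_tK_{s,t}$ are $\Pi$-invariant and
\begin{equation}\label{E:K}
 K_{s,t}=G_s+K_{s,t+1}\circ h_s^{-1}.
\end{equation}

\item $\Pi$-invariant compatible almost complex structures $J_{s,t}$ with
$J_{s,t}=(h_s)_*J_{s,t+1}$, which equal $J^\pm_t$ for $\pm s\gg0$.
\end{itemize}

The functions $K_{s,t}$ themselves need not descend to $M$. The
\emph{cost} of the datum is
\[
 \|K\|=\int_\R\int_0^1\max|\partial_tK_{s,t}|\,dt\,ds .
\]
Consider the maps $v\colon\R^2\to\tM$ which satisfy
\begin{equation}\label{E:cont}
 \partial_sv-X_{K_{s,t}}(v)+J_{s,t}(v)\,\partial_tv=0,\qquad
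 v(s,t)=h_s(v(s,t+1)),
\end{equation}
and have finite energy $E(v)=\int_{\R\times[0,1]}|\partial_tv|^2$.
Condition~\eqref{E:K} makes the two equations in \eqref{E:cont}
compatible. Put
\[
 A(v)=\int_{\R\times[0,1]}v^*\omega-\int_\R G_s(v(s,0))\,ds .
\]
A datum is \emph{regular} if all solutions have surjective linearized
operators. For a regular datum and $b\geq\|K\|$, set
\[
 \Phi^b(y)=\sum_v\pm\,T^{\,b+A(v)}\,v(+\infty),
\]
where the sum runs over the solutions of index zero with $v(-\infty)=y$.

\begin{lem}\label{L:cont}
This formula defines a chain map
$\Phi^b\colon CF_D(h,J^-)\to CF_D(h,J^+)$. If two regular data are joined
by a smooth path of data of cost at most $b-1$, then their maps $\Phi^b$
are chain homotopic over $\Lambda_D$.
\end{lem}

\subsection{Two properties of iterates}

We return to the lift $f$ of $\{\varphi_t\}$ and to the balls $U_x$. The
first property does not involve the flux.

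\begin{thm}\label{T:split}
Assume that $\Fix(f)/\Pi$ is finite. There is $\delta>0$ such that the
following holds for every sufficiently large prime $p$ with
$\Fix(f^p)=\Fix(f)$. There are arbitrarily small Hamiltonian perturbations
$f'$ of $f$, with $h=(f')^p$ non-degenerate, and regular $J\in\cJ(h)$, such
that:
\begin{enumerate}
\item[(i)] $\Fix(h)=\Fix(f')\subset\bigcup_xU_x$;
\item[(ii)] for each $x\in\Fix(f)$, the span $C_x$ of $\Fix(h)\cap U_x$ is
a subcomplex of $CF_{\delta p}(h,J)$;
\item[(iii)] if $x$ is homologically non-trivial and $0\leq b<\delta p-1$,
then multiplication by $T^b$ is not null-homotopic on $C_x$.
\end{enumerate}
\end{thm}

The second property needs no assumption on the periodic points of
$\varphi$.

\begin{thm}\label{T:deck}
Assume that the flux of $\{\varphi_t\}$ is a non-zero element of the real
span of $\Gamma$. For every $\kappa>0$ there are $g\in\Pi\setminus\{1\}$,
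an integer $l\geq1$ and $C>0$ with the following property.

Let $k\geq1$. Let $f'$ be a Hamiltonian perturbation of $f$, sufficiently
small depending on $k$, such that $h=(f')^k$ is non-degenerate. Let
$J\in\cJ(h)$ be regular. Put $\rho=g(f')^{-l}$ and $b=\kappa k+C$. Then for
all $p$ and $D$ there is a chain map
\[
 \Psi\colon CF_D(h,J)\to CF_D(h,\rho_*J)
\]
such that $\Psi(y)=\pm y$ up to terms with positive powers of $T$, and such
that $T^b\Psi$ is chain homotopic to a map which sends each generator $y$
to a multiple of $\rho(y)$.
\end{thm}

\section{Splitting of the complex and the deck transformation -- proofs}
\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Fix $J^0\in\cJ(f)$. Below, $f'$ is a non-degenerate small Hamiltonian
perturbation of $f$, and $J\in\cJ(f')$ is $C^\infty$-close to $J^0$ for
$t\in[0,1]$.

\emph{Step 1: trajectories of small energy.}
Suppose that $(f_\nu,J_\nu)\to(f,J^0)$ and that $u_\nu$ are trajectories of
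$(f_\nu,J_\nu)$ with $E(u_\nu)\to0$. There is no bubbling. So any sequence
of $s$-translates of the $u_\nu$ has a subsequence which converges in
$C^\infty_{loc}$, modulo $\Pi$, to a solution of zero energy. Such a
solution is a fixed point of $f$, and $\Fix(f)$ is discrete. It follows
that for large $\nu$ the map $u_\nu$ is uniformly $C^1$-close on
$\R\times[0,1]$ to a single point of $\Fix(f)$.

Consequently there is $\delta>0$ such that, for all $(f',J)$ near
$(f,J^0)$, every trajectory of energy at most $2\delta$ maps
$\R\times[0,1]$ into one of the balls $U_x$. We call a trajectory with the
latter property \emph{local}.

Let $\alpha$ be a primitive of $\omega$ on a ball containing $U_x$ and
$f'(U_x)$. Write $\alpha-(f')^*\alpha=da$ on $U_x$. By Stokes' theorem, a
local trajectory from $y$ to $z$ has
\begin{equation}\label{E:local}
 E(u)=a(y)-a(z).
\end{equation}
As $f'\to f$, the points $y,z$ tend to $x$ while $da$ stays bounded. So the
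energies of all local trajectories tend to zero. By the first paragraph,
these trajectories become uniformly $C^1$-close to the constant $x$. The
signed counts $n(y,z)$ of local trajectories of index one form the
differential of the local Floer complex of $x$.

\emph{Step 2: fixed points of the iterate.}
Let $p$ be so large that no $df_x$, $x\in\Fix(f)$, has a non-trivial $p$-th
root of unity as an eigenvalue. Then $B_x=\sum_{j=0}^{p-1}df_x^{\,j}$ is
invertible. From now on $p$ is fixed, and the closeness of $(f',J)$ to
$(f,J^0)$ may depend on $p$.

Since $\Fix(f^p)=\Fix(f)$, every fixed point $y$ of $h=(f')^p$ is close to
some $x\in\Fix(f)$. In a chart at $x$, the mean value formula gives
\[
 0=h(y)-y=\sum_{j=0}^{p-1}\big((f')^j(f'(y))-(f')^j(y)\big)
  =B\,(f'(y)-y),
\]
with a matrix $B$ close to $B_x$. Hence $f'(y)=y$. Moreover
$dh_y-1=(df'_y-1)\sum_j(df'_y)^j$ is invertible. This proves (i) and the
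non-degeneracy of $h$.

After rescaling both variables by $p$, we can write the trajectories of $h$
as maps with $u(s,t)=h(u(s,t+p))$, and use for them the same family $J$.
The formula
\[
 (\sigma u)(s,t)=f'(u(s,t+1))
\]
defines an action of $\Z/p$ on these trajectories. It preserves the energy
and the index, and by (i) it preserves both limits. The invariant
trajectories are exactly the trajectories of $(f',J)$, with the energy
multiplied by $p$. In particular, the invariant trajectories of energy at
most $2\delta p$ are local.

We shall also use the following observation:
\begin{equation}\label{E:free}
 \text{if $\sigma^ju$ is an $s$-translate of $u$ and $p\nmid j$, then
 $\sigma u=u$.}
\end{equation}
Indeed, if the translation is by $c$, then $u(s+pc,t)=u(s,t)$. Since the
energy is finite, either $c=0$ or $u$ is constant. Finally, $\sigma^j$
generates $\Z/p$.

\emph{Step 3: invariant trajectories.}
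Let $u$ be a local trajectory near $x$. In a unitary trivialization, its
linearized operator has the form
\[
 L_u=\partial_s+i\partial_t+S(s,t),
\]
where $S$ is $1$-periodic in $t$. By Step~1, we may take $S$ uniformly
close to the corresponding matrix $S_x(t)$ of the constant solution $x$ of
$(f,J^0)$.

For the map $f'$ this operator acts on functions on $\R\times\R/\Z$, and
for $h$ it acts on functions on $\R\times\R/p\Z$. The latter space is the
direct sum of the $1$-periodic functions and the space
\[
 W=\Big\{Y:\ \sum_{j=0}^{p-1}Y(s,t+j)=0\Big\}.
\]
The operator $L_u$ preserves both summands. The kernel of the self-adjoint
operator $i\partial_t+S_x$ on $\R/p\Z$ corresponds to
$\ker(df_x^{\,p}-1)=\ker(df_x-1)$, so it consists of $1$-periodic
functions. Hence $\partial_s+i\partial_t+S_x$ is invertible on $W$, as an
operator from $W^{1,2}$ to $L^2$. Being close to it in norm, $L_u|_W$ is
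invertible too.

Thus $u$ has the same index for $h$ as for $f'$. If it is regular for $f'$,
then it is regular for $h$. The same splitting identifies the two
determinant lines for all maps $C^1$-close to $x$, whether or not they solve
the equation, and it does so compatibly with gluing. So, after changing the
signs of some generators, every local trajectory of index one has the same
sign for $h$ as for $f'$.

\emph{Step 4: non-invariant trajectories.}
We claim that for generic $J\in\cJ(f')$ all non-invariant trajectories of
$h$ are regular. Let $u$ be one of them, and let $u_j$ be the projection of
$\sigma^ju$ to $M$. The maps $u_0,\dots,u_{p-1}$ solve the same equation
and have the same limits. By the argument of \cite[Theorem 5.1]{FHS}, it
suffices to find an open dense set of points $(s,t)\in\R\times(0,1)$ such
that $\partial_su_0(s,t)\neq0$, the point $u_0(s,t)$ is not a limit of
$u_0$, and
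\[
 u_0(s,t)\neq u_j(s',t)\qquad\text{whenever }(j,s')\neq(0,s).
\]
Indeed, a variation of $J$ supported near $(t,u_0(s,t))$ then changes the
equation for $u$ only near one point of $\R\times\R/p\Z$.

The conditions which involve only $u_0$ hold on an open dense set by
\cite[Theorem 4.3]{FHS}. Within this set, the condition for a given
$j\neq0$ is open. Suppose that it fails on a non-empty open subset. The
zeros of $\partial_su_j$ are discrete, so this subset contains a point
$(s_0,t_0)$ such that $u_j(\cdot,t_0)$ is an immersion. Near this point,
the relevant values of $s'$ range over a compact interval. Cover it by
finitely many closed intervals on which $u_j(\cdot,t)$ is an embedding for
all $t$ near $t_0$.

One of these intervals serves for a non-empty open set of points $(s,t)$.
There we have $u_0(s,t)=u_j(c(s,t),t)$ with $c$ smooth. The equation gives
\[
 (\partial_sc-1)\,\partial_su_j+(\partial_tc)\,J_t\partial_su_j=0,
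\]
so $c(s,t)=s+\mathrm{const}$. By unique continuation, $u_j$ is a translate
of $u_0$. The lifts $\sigma^ju$ and $u$ have the same limits in $\tM$, so
they are translates of each other as well. This contradicts
\eqref{E:free}, and the claim follows.

\emph{Step 5: the count.}
Choose $J$ generic in the sense of Step~4 and regular for $f'$. Then all
trajectories of $(h,J)$ with energy at most $2\delta p$ are regular. Those
of index one can neither break nor bubble, since by monotonicity a bubble
lowers the index by at least two.

The group $\Z/p$ acts on the finite set of translation classes of such
trajectories with given limits and energy. It acts trivially on each
orientation line $o_y\cong\Z$, because $p$ is odd. So the sign is constant
along every orbit, and the free orbits contribute zero modulo $p$. By
\eqref{E:free} and Step~3, what remains is
\begin{equation}\label{E:diff}
 \partial y=\sum_{z\in\Fix(h)\cap U_x}n(y,z)\,T^{\,p(a(y)-a(z))}\,z
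 \qquad\text{for }y\in\Fix(h)\cap U_x,
\end{equation}
over $\Lambda_{\delta p}$. Now replace $J$ by a nearby regular element of
$\cJ(h)$, which need not be symmetric. By compactness and regularity, the
counts below energy $\delta p$ do not change. This proves (ii).

For (iii), take $f'$ so close to $f$ that, after adding a constant to $a$,
we have $0\leq pa(y)\leq1$ on $\Fix(h)\cap U_x$. The local Floer homology
of $x$ is non-zero over $\mathbb{Q}$, and hence also over $\F_p$. So the
local complex over $\F_p$ has a cycle $\sum c_yy$ and a cocycle $\zeta$
with $\sum c_y\zeta(y)=1$. Put
\[
 Z=\sum_y c_y\,T^{1-pa(y)}\,y,\qquad \widehat\zeta(y)=\zeta(y)\,T^{pa(y)} .
\]
By \eqref{E:diff}, these are a cycle and a cocycle of $C_x$, and
$\widehat\zeta(Z)=T$. If $T^b$ is null-homotopic on $C_x$, then
$T^{b+1}=\widehat\zeta(T^bZ)=0$ in $\Lambda_{\delta p}$. This means that
$b\geq\delta p-1$.
\end{proof}

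\begin{proof}[Proof of Lemma~\ref{L:cont}]
For a solution of \eqref{E:cont} we have
\[
 |\partial_tv|^2=\omega(\partial_sv-X_K,\partial_tv)
 =\omega(\partial_sv,\partial_tv)+dK(\partial_tv).
\]
By \eqref{E:K}, $K_{s,1}(v(s,1))-K_{s,0}(v(s,0))=-G_s(v(s,0))$.
Integration therefore gives
\begin{equation}\label{E:energy}
 E(v)=A(v)-\int_{\R\times[0,1]}(\partial_tK_{s,t})(v)\,ds\,dt .
\end{equation}
So $b+A(v)\geq E(v)\geq0$ whenever $b\geq\|K\|$. Hence the exponents in
$\Phi^b$ are non-negative, and only solutions of energy less than $D$
contribute.

Next we check that $A$ is constant in families. Let $v^r$ be a family of
solutions with fixed limits, for a family of data with loops $\gamma^r$.
Let $R=R^r_s$ be the mean-zero Hamiltonian of the path
$r\mapsto\gamma^r_s$. It vanishes for large $|s|$, and
\begin{equation}\label{E:flat}
 \partial_sR-\partial_rG=\omega(X_R,X_G),
\end{equation}
since both sides have the same differential and have mean zero.
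Differentiating the periodicity condition in \eqref{E:cont}, we get
\[
 \omega(\partial_rv,\partial_sv)\big|_{t=1}
 =\omega(\partial_rv-X_R,\partial_sv-X_G)\big|_{t=0}.
\]
Stokes' theorem then gives
\[
 \frac{d}{dr}\int v^*\omega
 =\int_\R\big(dG(\partial_rv)-dR(\partial_sv)-\omega(X_R,X_G)\big)
 \big|_{t=0}\,ds .
\]
Since $\int dR(\partial_sv)\,ds=-\int(\partial_sR)(v)\,ds$,
formula~\eqref{E:flat} shows that $\frac{d}{dr}A(v^r)=0$. Also, when a
trajectory $u$ breaks off a solution, the value of $A$ drops by $E(u)$.

The rest is the usual argument. Perturb the path of data, keeping its ends
fixed, so that the parametrized moduli spaces are regular. For this it is
enough to add to $K$ small $\Pi$-invariant functions supported in $0<t<1$
and extended by \eqref{E:K}. The costs then remain at most $b$.
Formula~\eqref{E:energy} bounds the energy. Sphere bubbles lower the index
by at least two, so they do not occur in moduli spaces of dimension at most
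one. The ends of the one-dimensional spaces show that $\Phi^b$ is a chain
map. They also show that the count of parametrized solutions of index $-1$,
with the weights $T^{b+A(v)}$, is a chain homotopy.
\end{proof}

To prove Theorem~\ref{T:deck} we need a path of data of small cost. Let
$\{\rho_s\}$ be a lifted symplectic isotopy. It is generated by functions
$P_s$ on $\tM$, and $P_s\circ g-P_s$ is constant for each $g\in\Pi$. For
$h\in\cG$ put $h_s=\rho_sh\rho_s^{-1}$. The path
$[\rho_s,h]=h_sh^{-1}$ is generated by
\[
 Q_s=P_s-P_s\circ h_s^{-1}.
\]
This function is $\Pi$-invariant, so the path is a Hamiltonian isotopy of
$M$. Put
\[
 N(\{\rho_s\},h)=\int\max|Q_s|\,ds .
\]
The Hofer length of the path is at most $2N(\{\rho_s\},h)$.

\begin{lem}\label{L:loops}
Under the assumption of Theorem~\ref{T:deck}, for every $\kappa>0$ there
are $g\in\Pi\setminus\{1\}$, $l\geq1$ and $C_1>0$ with the following
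property. For each $k\geq1$, and each Hamiltonian perturbation $f'$ of $f$
which is sufficiently small depending on $k$, there is a lifted symplectic
isotopy $\{\rho_s\}$ ending at $g(f')^{-l}$ such that:
\begin{enumerate}
\item[(a)] $N(\{\rho_s\},(f')^k)\leq\kappa k+C_1$;
\item[(b)] the loop $[\rho_s,(f')^k]$ can be contracted in $\Ham(M)$
through based loops of Hofer length at most $\kappa k+C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We reparametrize all paths so that their concatenations are smooth. This
affects neither lengths nor $N$. Fix a Riemannian metric on $M$. For a
class in $H^1(M;\R)$, let $\|\cdot\|$ be the supremum norm of its harmonic
representative. Extend the isotopy by $\varphi_{r+1}=\varphi_r\varphi$, and
let $f_r$ be its lift. Let $V$ bound its speed, so that $f_r$ moves points
by at most $Vr$. Denote by $\theta$ the flux of $\{\varphi_t\}_{0\le t\le1}$.

\emph{Step 1: the choice of $g$ and $l$.}
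Write $\theta$ as a finite real combination of elements of $\Gamma$, and
apply Dirichlet's approximation theorem to the coefficients. We obtain
$l\geq1$ and $w\in\Gamma$ such that $\eta=w-l\theta$ satisfies
\[
 \|\eta\|<\|\theta\|,\qquad 4V\|\eta\|\leq\kappa .
\]
The first inequality implies that $w\neq0$. Let $\{\lambda_s\}$ be a loop
in $\Symp_0(M)$ with flux $w$. Its lift ends at a deck transformation $g$.

We claim that $g\neq1$. Otherwise the orbits of $\lambda_s$ are
contractible. Then for every loop $c$ in $M$, the torus
$(s,t)\mapsto\lambda_s(c(t))$ represents a spherical homology class. The
pull-back of $TM$ to this torus is trivial, since $d\lambda_s$ identifies
it with a bundle pulled back from a circle. So $c_1$ vanishes on the torus,
and by monotonicity so does $\omega$. But the area of the torus is
$\pm\langle w,c\rangle$. Thus $w=0$, a contradiction.

\emph{Step 2: the isotopy for $f'=f$.}
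Let $\psi_s$ be the symplectic flow of the harmonic form in the class
$\eta$. In the universal cover of $\Symp_0(M)$, the element
$[\lambda_s][\varphi_t]^{-l}[\psi_s]^{-1}$ has flux zero. It is therefore
represented by a Hamiltonian isotopy $\chi_s$, say with Hamiltonian $F_s$.
Let $\{\rho_s\}$ be the lift of $\psi_s$ followed by $\chi_s\psi_1$. It
ends at $gf^{-l}$.

On the first part, $P_s=P$ is a primitive of the harmonic form. It is
$\|\eta\|$-Lipschitz and invariant under $\psi_s$. So for $h=f_r$ we have
$Q_s=(P-P\circ f_r^{-1})\circ\psi_s^{-1}$, and $|Q_s|\leq V\|\eta\|r$. On
the second part, $|Q_s|\leq2\max|F_s|$. Hence
\begin{equation}\label{E:N}
 N(\{\rho_s\},f_r)\leq\kappa r/4+C_2\qquad\text{for all }r\geq0,
\end{equation}
where $C_2=2\int\max|F_s|\,ds$.

\emph{Step 3: the contraction for $f'=f$.}
Let $a_r$ be the path $s\mapsto[\rho_s,f_r]$, regarded as a path in
$\Ham(M)$. It starts at the identity and ends at
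\[
 e(r)=\varphi^{-l}\varphi_r\,\varphi^{\,l}\varphi_r^{-1}.
\]
The key point is that $e(r+1)=e(r)$, because
$\varphi_{r+1}=\varphi_r\varphi$. In particular $a_j$ is a loop for every
integer $j\geq0$, and $a_0$ is constant.

In the universal cover of $\Symp_0(M)$, the loop $e|_{[0,1]}$ represents
the commutator of $[\varphi_t]^{-l}$ and $[\varphi_t]$, which is trivial.
So this loop is contractible in $\Symp_0(M)$, and hence in $\Ham(M)$. Fix a
smooth contraction, and let $C_3$ bound the lengths of the loops in it.
This constant does not depend on $k$.

For $j\leq r\leq j+1$, follow $a_r$ and then run along $e$ backwards from
$r$ to $j$. These loops deform $a_j$ into $a_{j+1}$ followed by the reverse
of $e|_{[0,1]}$. We remove the last part by the fixed contraction. Doing
this for $j=0,\dots,k-1$, we join $a_0$ to $a_k$. By \eqref{E:N}, all loops
along the way have length at most $\kappa k/2+2C_2+C_3$.

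\emph{Step 4: perturbations.}
Let $f'=\xi_1f$, and put $f^{(r)}=\xi_rf$ for $0\leq r\leq1$. Let
$\{\rho_s^{(r)}\}$ be $\{\rho_s\}$ followed by the path
$s\mapsto g(f^{(sr)})^{-l}$. It ends at $g(f^{(r)})^{-l}$, which commutes
with $(f^{(r)})^k$. For fixed $k$ and a sufficiently small perturbation,
\[
 N(\{\rho_s^{(r)}\},(f^{(r)})^k)\leq N(\{\rho_s\},f^k)+1
 \qquad\text{for }0\leq r\leq1 .
\]
The loops $[\rho_s^{(r)},(f^{(r)})^k]$ join $a_k$ to
$[\rho_s^{(1)},(f')^k]$. So the isotopy $\{\rho_s^{(1)}\}$ satisfies (a)
and (b) with $C_1=2C_2+C_3+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:deck}]
Take $g$, $l$, $C_1$ and $\{\rho_s\}$ from Lemma~\ref{L:loops}, and put
$C=C_1+1$. Thus $b-1=\kappa k+C_1$. Extend $\rho_s$ to all $s\in\R$ as a
constant path at both ends, with $P_s=0$ there. Put $J^-=J$ and
$J^+=\rho_*J$. We compare two continuation data.

\emph{The first datum.}
Let $\gamma_s=[\rho_s,h]$, and let $m(s)$ be the mean of $Q_s$ over $M$, so
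that $G_s=Q_s-m(s)$. Put
\[
 K_{s,t}=P_s+t\,m(s),\qquad J_{s,t}=(\rho_s)_*J_t .
\]
Then \eqref{E:K} holds, and $\|K\|=\int|m|\,ds\leq b-1$ by
Lemma~\ref{L:loops}(a).

The solutions of \eqref{E:cont} are exactly the maps
$v(s,t)=\rho_s(u(s,t))$, where $u$ is a trajectory of $(h,J)$. So the datum
is regular, and its solutions of index zero are the maps $v=\rho_s(y)$ with
$y\in\Fix(h)$. Hence $\Phi^b(y)$ is a multiple of $\rho(y)$.

\emph{The second datum.}
Let $\gamma_s=\id$ and $K=0$, and let $J_{s,t}$ be a generic path from
$J^-$ to $J^+$. Here $A(v)=E(v)$, which vanishes only for constant
solutions. The constants are regular of index zero. Indeed, their
linearized operators are injective by the energy identity. The spectral
flow vanishes because, by non-degeneracy of $h$, the operator
$J_{s,t}\partial_t$ at the fixed point is invertible for every $s$.
Therefore $\Phi^b=T^b\Psi$, where $\Psi=\Phi^0$ is a chain map with
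$\Psi(y)=\pm y$ up to positive powers of $T$.

\emph{A path between them.}
Choose a non-decreasing function $\beta\colon[0,1]\to[0,1]$ which equals
$0$ near $0$ and $1$ near $1$. For any contractible loop $\gamma$ with
mean-zero Hamiltonian $G_s$, put
\[
 K^\gamma_{s,t}=(1-\beta(t))\,G_s\qquad\text{for }0\leq t\leq1,
\]
and extend this by \eqref{E:K}. Its cost is $\int\max|G_s|\,ds$, which is
at most the Hofer length of $\gamma$.

Start with the first datum and, keeping its loop $\gamma$ fixed, move
linearly from $K$ to $K^\gamma$. This is allowed since \eqref{E:K} is an
affine condition. Then follow the contraction $\gamma^r$ of
Lemma~\ref{L:loops}(b), with the functions $K^{\gamma^r}$. We arrive at
$\gamma=\id$ and $K=0$. The spaces of almost complex structures involved
are contractible, so the families $J_{s,t}$ of the two data extend over
this path. The cost is convex in $K$, so it is at most $b-1$ throughout.
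Lemma~\ref{L:cont} now gives the required homotopy.
\end{proof}

\section{Basic notions: flux, Hofer length and local Floer homology}
\label{S:basic}

We collect here the conventions and standard facts used above.

\subsection{Flux}

The Hamiltonian vector field of a function $H$ is defined by
$\omega(\cdot,X_H)=dH$. The \emph{flux} of a symplectic isotopy generated
by vector fields $X_t$ is the class
\[
 \int_0^1[\omega(\cdot,X_t)]\,dt\in H^1(M;\R).
\]
It defines a homomorphism on the universal cover of $\Symp_0(M)$. The
\emph{flux group} $\Gamma$ is the image of $\pi_1(\Symp_0(M))$. An isotopy
of flux zero is homotopic, with fixed endpoints, to a Hamiltonian isotopy.
The map $\pi_1(\Ham(M))\to\pi_1(\Symp_0(M))$ is injective. For both facts
see \cite[Section 10.2]{MS}.

\subsection{Hofer length}

Every smooth path in $\Ham(M)$ is generated by a Hamiltonian $G_s$. Its
\emph{Hofer length} is $\int(\max G_s-\min G_s)\,ds$. If $G_s$ has mean
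zero, then this is at least $\int\max|G_s|\,ds$.

\subsection{Contractible orbits}

Given an isotopy $\{\varphi_t\}$, extended by
$\varphi_{t+1}=\varphi_t\varphi$, a fixed point $x$ of $\varphi^k$ is
\emph{contractible} if the loop $\varphi_t(x)$, $0\leq t\leq k$, is
contractible in $M$. Equivalently, the lifts of $x$ are fixed by $f^k$.
This notion depends on the isotopy.

\subsection{Local Floer homology}

Let $x$ be an isolated fixed point of a symplectomorphism. Under a small
generic Hamiltonian perturbation, $x$ splits into finitely many
non-degenerate fixed points. The \emph{local Floer complex} is the free
abelian group on these points. Its differential counts the trajectories of
index one which stay near $x$. Its homology is independent of the choices,
and its Euler characteristic is, up to sign, the fixed point index of $x$.
For a non-degenerate point the homology is $\Z$. See \cite{GG} for details.

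\end{document}
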